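# A short proof of the degree formula for $s_{q^t-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a prime and $n=q^t-1$. We give a short proof that the Chern number $s_n$ is divisible by $q$ and that $s_n/q$ satisfies the degree formula for rational maps, over any field of characteristic different from $q$. The proof is one fixed-point computation with coefficients in $\mathbb F_{q^t}$. It uses no Steenrod operations, cobordism, homotopy theory or resolution of singularities.

## 1. Introduction

Fix a prime $q$ and an integer $t\ge 1$, and put
$$N=q^t,\qquad n=N-1 .$$
Let $k$ be a field of characteristic different from $q$. All schemes are quasi-projective over $k$.

Let $X$ be smooth and projective of pure dimension $n$, and let $x_1,\dots,x_n$ be the Chern roots of $T_X$. Put
$$s_X=x_1^n+\dots+x_n^n\in CH_0(X),\qquad s(X)=\deg s_X .$$
Let $\operatorname{ind}X$ be the greatest common divisor of the degrees of the closed points of $X$.

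Let $f\colon Y\dashrightarrow X$ be a rational map between two such varieties. Let $Z$ be the closure of its graph, with projection $h\colon Z\to X$. We say that $f$ has *degree* $d$ if $h_*[Z]=d[X]$. For connected $X$ and $Y$, this means that $d=[k(Y):k(X)]$ if $f$ is dominant and $d=0$ otherwise.

**Theorem.** *Let $X$ and $Y$ be smooth projective varieties of pure dimension $n=q^t-1$.*

1. *The integer $s(X)$ is divisible by $q$.*
2. *If $f\colon Y\dashrightarrow X$ is a rational map of degree $d$, then $\operatorname{ind}X$ divides $\operatorname{ind}Y$ and*
$$\frac{s(Y)}{q}\equiv d\,\frac{s(X)}{q}\pmod{\operatorname{ind}X}.$$

The main theorem of Borghesi's paper [Bo, Theorem 3.1] is this congruence in characteristic zero, read modulo $(q,\operatorname{ind}X)$. He states it for invariants defined by homotopy theory. The appendix translates into that language and covers all his choices and all dimensions. The proof of the Theorem does not use the appendix.

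### Previous proofs

The formula goes back to Voevodsky's work on the Milnor conjecture.

* Borghesi [Bo] uses the motivic stable homotopy category, complex realization, the structure of $MU_*$ and resolution of indeterminacies.
* Levine and Morel [LM] derive degree formulas in characteristic zero from algebraic cobordism. Their theory uses resolution of singularities and weak factorization.
* The simplest earlier proof I know is Merkurjev's [M2], in characteristic different from $q$. It is a short deduction from the Steenrod operations on Chow groups, so most of the work lies in Brosnan's construction of these operations [Br]. Primozic [P] carried this method to characteristic $q$ using motivic homotopy theory.

There are also direct proofs of degree formulas for other invariants. Rost's proof uses the cyclic action on $X^q$ (see [M1]). Haution treats the Euler characteristic [H1] and Rost's formula at the prime $2$ [H2].

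### What is new

The statement is known, and the contribution is the proof. We let $G=(\mathbb Z/q)^t$ permute the factors of $X^N$ simply transitively. We identify the character group of $G$ with the additive group of the *field* $\mathbb F_N$, and specialize the first Chern class of each character $a$ to the scalar $a$. This has two effects.

* Every nontrivial character becomes invertible. Hence every equivariant class on $Z^N$ comes from the diagonal, even when $Z$ is singular.
* Since $\prod_{a\ne0}(x+a)=x^n-1$, the Euler class of the diagonal of $X^N$ becomes exactly $1-s_X$.

The Theorem then follows by pushing forward a fundamental class.

No operation on Chow groups is constructed. We therefore skip the steps needed in the route through [Br] and [M2]: compatibility of power operations with rational equivalence, additivity, independence of a smooth embedding, compatibility with proper push-forward, and the passage from reduced powers to the operation that detects $s_n$. The only input is the basic intersection theory of [Fu, Chapters 1–6], applied to the Borel construction as in [EG1, §2].

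Several ideas are borrowed. Permuting the factors of a power is Steenrod's idea, used in this setting by Rost and Brosnan. Mùi [Mu] related the regular action of $(\mathbb Z/q)^t$ to Milnor's basis through Dickson invariants, which suggests the choice of $G$. Lemma 1 is the usual concentration argument (compare [EG2]), and we prove it in full. For $t=1$, the specialization of equivariant parameters appears in Haution's work on fixed loci [H3]. The last step, taking degrees in an identity of zero-cycles modulo $q$, is Merkurjev's.

## 2. Equivariant Chow groups with coefficients in $\mathbb F_N$

In this section assume that $k$ contains the group $\mu_q$ of $q$-th roots of unity. Put
$$F=\mathbb F_N,\qquad G=\operatorname{Hom}\big((F,+),\mu_q\big).$$
Each $a\in F$ defines a one-dimensional representation $L_a$ of $G$ over $k$. We have $L_{a+b}=L_a\otimes L_b$ and $k[G]\cong\bigoplus_{a\in F}L_a$. Fix an $\mathbb F_q$-basis $a_1,\dots,a_t$ of $F$. It identifies $G$ with $\mu_q^t$.

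We recall the definition of equivariant Chow groups [EG1, §2]. The group $G$ acts freely on $U_m=\prod_j(L_{a_j}^{\oplus m}\smallsetminus 0)$. For a $G$-scheme $W$, one sets
$$W_m=(W\times U_m)/G,\qquad CH^G_i(W)=CH_{i+tm}(W_m)\quad(m\gg0).$$
Fundamental classes, proper push-forwards, Chern classes and pull-backs along regular embeddings are the ordinary ones on $W_m$.

The group $CH^G(W)=\bigoplus_{i\in\mathbb Z}CH_i^G(W)$ is a module over $R=\mathbb Z[y_1,\dots,y_t]$, where $y_j$ acts as $c_1(L_{a_j})$. Define
$$A(W)=CH^G(W)\otimes_R F,\qquad\text{where } y_j\mapsto a_j .$$
The operations just listed are $R$-linear, so they pass to $A$. We use four properties.

**(A1)** *The operator $c_1(L_a)$ on $A(W)$ is multiplication by $a$.* Both are additive in $a$, and they agree on the basis.

**(A2)** *For a $G$-stable open subset $V\subset W$, the sequence $A(W\smallsetminus V)\to A(W)\to A(V)\to0$ is exact.* This follows from [Fu, Proposition 1.8] and right exactness of the tensor product.

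**(A3)** *If $\delta$ is an equivariant closed embedding of smooth schemes with normal bundle $\nu$, then $\delta^*\delta_*$ is multiplication by $c_{\rm top}(\nu)$.* This is the self-intersection formula [Fu, Corollary 6.3].

**(A4)** *If $G$ acts trivially on $W$, then $A(W)=CH(W)\otimes F$, compatibly with push-forwards and with Chern classes of bundles with trivial action.*

To see (A4), note that $W_m=W\times B^t$, where $B=(\mathbb A^m\smallsetminus0)/\mu_q$ is the complement of the zero section of $\mathcal O(-q)$ over $\mathbb P^{m-1}$. The projective bundle theorem, homotopy invariance and the localization sequence give
$$CH(W_m)=CH(W)[y_1,\dots,y_t]/(qy_j,\;y_j^m).$$
Thus $CH^G(W)=CH(W)[y_1,\dots,y_t]/(qy_j)$, and (A4) follows.

**Lemma 1.** *If $G$ fixes no geometric point of $W$, then $A(W)=0$.*

*Proof.* We may assume that $W$ is reduced and nonempty. By (A2) and noetherian induction, it suffices to find a nonempty stable open subset $V$ with $A(V)=0$.

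Choose an affine open subset containing an orbit, and intersect its translates. This gives a nonempty stable affine open subset $\operatorname{Spec}C$. The ring $C$ is the sum of its $G$-eigenspaces, and $G$ acts nontrivially on it. So there is an eigenfunction $u\neq0$ with nontrivial character.

The stable open set $V=\{u\ne0\}$ is nonempty, since $C$ is reduced. On $V$, the function $u$ is an equivariant trivialization of $L_a$ for some $a\ne0$. By (A1), the nonzero scalar $a$ annihilates $A(V)$. Hence $A(V)=0$. ∎

For a scheme $Z$, let $G$ act on $Z^N=\prod_{G}Z$ by translating the indices, and let $\delta\colon Z\to Z^N$ be the diagonal. The fixed geometric points of $Z^N$ are exactly those of the diagonal.

**Lemma 2.** *If $X$ is smooth and projective of pure dimension $n$, then $\delta^*\delta_*$ is multiplication by $1-s_X$ on $A(X)=CH(X)\otimes F$.*

*Proof.* The normal bundle of $\delta$ is
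$$(T_X\otimes k[G])/T_X\cong\bigoplus_{a\ne0}T_X\otimes L_a .$$
By (A1), its top Chern class acts as
$$\prod_{i=1}^n\ \prod_{a\in F^\times}(x_i+a)=\prod_{i=1}^n(x_i^n-1)=(-1)^n(1-s_X).$$
The remaining terms of the product vanish because they have codimension at least $2n>\dim X$. Finally $(-1)^n=1$ in $F$, since $F^\times$ has order $n$. Now apply (A3). ∎

## 3. Proof of the Theorem

Let $k$ again be any field of characteristic different from $q$.

**Proposition 3.** *Let $Z$ be a projective scheme of pure dimension $n$, possibly singular. There is a class $\sigma\in CH_0(Z)/q$ with the following properties.*

* (a) *$\deg\sigma=0$ in $\mathbb Z/q$.*
* (b) *Let $X$ be smooth and projective of pure dimension $n$, and let $h\colon Z\to X$ be any morphism with $h_*[Z]=d[X]$. Then $h_*\sigma=d\,s_X$ in $CH_0(X)/q$.*

*Proof.* We may assume that $\mu_q\subset k$. Indeed, a class that works over $k(\mu_q)$ can be pushed forward to $Z$ and divided by $[k(\mu_q):k]$, which is prime to $q$. It also suffices to find $\sigma$ in $CH_0(Z)\otimes F$, because we can then apply an $\mathbb F_q$-linear map $F\to\mathbb F_q$ sending $1$ to $1$.

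By Lemma 1 and (A2), the map $\delta_*\colon A(Z)\to A(Z^N)$ is surjective. Choose
$$\gamma\in A(Z)=CH(Z)\otimes F\qquad\text{with}\qquad\delta_*\gamma=[Z^N],$$
and let $\sigma$ be the zero-dimensional component of $\gamma$.

(a) Push this equation forward to $A(\operatorname{Spec}k)=F$. The left side gives $\deg\sigma$. The right side gives $0$, since $Z^N$ has pure positive dimension.

(b) Push-forward commutes with products of cycles [Fu, Proposition 1.10], so $(h^N)_*[Z^N]=d^N[X^N]$ as cycles. The same identity of cycles holds on $(X^N)_m$, as one checks on its étale cover $X^N\times U_m$. Since $d^N=d$ in $F$, we obtain
$$\delta_*h_*\gamma=(h^N)_*\delta_*\gamma=d\,[X^N]\quad\text{in }A(X^N).$$
Apply $\delta^*$. Lemma 2 gives $(1-s_X)\,h_*\gamma=d\,[X]$. As $s_X^2=0$, it follows that
$$h_*\gamma=d\,[X]+d\,s_X .$$
The zero-dimensional component of this equation is (b). ∎

*Proof of the Theorem.* For (1), apply Proposition 3 with $Z=X$ and $h=\mathrm{id}$. Then $\sigma=s_X$ by (b), and $q$ divides $s(X)$ by (a).

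For (2), let $Z$ be the closure of the graph of $f$. Its projections $g\colon Z\to Y$ and $h\colon Z\to X$ satisfy $g_*[Z]=[Y]$ and $h_*[Z]=d[X]$. Let $z\in CH_0(Z)$ represent $\sigma$. Applying (b) to both projections gives
$$g_*z-s_Y\in q\,CH_0(Y),\qquad h_*z-d\,s_X\in q\,CH_0(X).$$
Take degrees and subtract:
$$s(Y)-d\,s(X)\in q\operatorname{ind}(Y)\,\mathbb Z+q\operatorname{ind}(X)\,\mathbb Z .$$

It remains to show that $\operatorname{ind}X$ divides $\operatorname{ind}Y$. This is the classical Lang–Nishimura argument. Let $y$ be a closed point of $Y$ with regular parameters $u_1,\dots,u_n$, and let $K_i$ be the fraction field of $\mathcal O_{Y,y}/(u_1,\dots,u_i)$. Each $K_{i+1}$ is the residue field of a discrete valuation ring with fraction field $K_i$. The map $f$ gives a $K_0$-point of $X$. Since $X$ is proper, it then has points over $K_1,\dots,K_n=k(y)$ in turn. So $\operatorname{ind}X$ divides $[k(y):k]$ for every $y$. ∎

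## Appendix. Borghesi's formulation

Here we check that the Theorem gives [Bo, Theorem 3.1] in its homotopical wording, without using any result of [Bo]. Motivic homotopy theory enters only to unwind his definition. The computation adapts one of Voevodsky's [V2, §3].

Let $\operatorname{char}k=0$. Write $H_{\mathbb Z}$ and $H=H_{\mathbb Z/q}$ for the motivic Eilenberg–MacLane spectra, $r\colon H_{\mathbb Z}\to H$ for reduction, and $\tau\colon MGL\to H_{\mathbb Z}$ for the Thom class. Put $\Sigma=\Sigma^{2n,n}$. Borghesi defines a spectrum $\Phi$ by the triangle
$$\Sigma H\to\Phi\to H\xrightarrow{Q_t}\Sigma H[1]$$
and chooses a lift $e\colon MGL\to\Phi$ of $r\tau$. For $W$ smooth and projective of pure dimension $m$, he sets $t_m(W)=e_*[W]\in\pi_{2m,m}\Phi$. His theorem says that
$$t_m(Y)=d\;t_m(X)$$
for a rational map $Y\dashrightarrow X$ of degree $d$ in dimension $m$. The equality is meant modulo $\operatorname{ind}X$ if $m=n$, and exactly otherwise.

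The motivic cohomology $H^{i,j}$ of a field vanishes if $i>j$, if $j<0$, or if $j=0\ne i$. Hence $\pi_{2m,m}\Phi$ is $\mathbb Z/q$ for $m=0,n$ and is zero for all other $m\geq 0$. For $m=0$, the formula is the reduction of $\deg Y=d\deg X$. So only the case $m=n$ has content. For it we use two standard facts.

* With coefficients $\mathbb Z$ or $\mathbb Z/q$, the elements of $H^{2n,n}(MGL)$ are the classes $c\tau$, where $c$ is a polynomial of degree $n$ in the Chern classes. The value of $c\tau$ on $[W]$ is $\deg c(-T_W)$.
* Let $b\colon H\to H_{\mathbb Z}[1]$ be the integral Bockstein, and let $s_n$ be the $n$-th power sum of the Chern roots. There is an operation $P\colon H\to\Sigma H$ with $Q_tr=rbPr$ and $Pr\tau=r(s_n\tau)$ [V1, Proposition 13.6 and Corollary 14.3]. Sign conventions affect only the choice of generator of $\pi_{2n,n}\Phi$.

Let $E$ be the homotopy pullback of $H_{\mathbb Z}\xrightarrow{Pr}\Sigma H\xleftarrow{r}\Sigma H_{\mathbb Z}$. It lies in a triangle
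$$\Sigma H_{\mathbb Z}\to E\to H_{\mathbb Z}\xrightarrow{bPr}\Sigma H_{\mathbb Z}[1].$$
Thus $\pi_{2n,n}E=\mathbb Z$, and the projection $E\to\Sigma H_{\mathbb Z}$ induces multiplication by $q$ on this group. The pair $(\tau,s_n\tau)$ lifts to a map $MGL\to E$, which therefore sends $[W]$ to $-s(W)/q$.

Since $Q_tr=rbPr$, reduction modulo $q$ extends to a morphism from this triangle to the one defining $\Phi$. The composite $MGL\to E\to\Phi$ is then a lift of $r\tau$ for which $t_n(W)=-s(W)/q \bmod q$.

Any other lift differs from this one by an element of $H^{2n,n}(MGL,\mathbb Z/q)$. So for every lift $e$ there is a polynomial $c$, independent of $W$, such that
$$t_n(W)=-\frac{s(W)}{q}+\deg c(-T_W)\pmod q .$$
The last term is the degree of a zero-cycle on $W$. For $W=X$ and $W=Y$ it is divisible by $\operatorname{ind}X$. The Theorem therefore gives Borghesi's formula for every choice of $e$.
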